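\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cnt}[1]{\textnormal{\textsc{\##1}}}
\newcommand{\sharpP}{\mathrm{\#P}}
\newcommand{\GapP}{\mathrm{GapP}}
\newcommand{\spanL}{\mathrm{spanL}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\itw}{itw}
\DeclareMathOperator{\vars}{vars}

\title{Two \#2DNF Calls Capture GapP:\\ One Identity Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannach, Demaine, Gomez, and Hecher proved that the number of models of a CNF
is the difference of the model counts of two 2-CNFs, and that such differences
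capture $\GapP$. Their proof, like their later simplification of it, encodes
inclusion-exclusion by a parity counter that may make errors and then cancels
the errors by symmetry. We give a proof that applies the identity
\[
(1+aA)(1+bB)-(1+aB)(1+bA)=(a-b)(A-B)
\]
once per clause and never has to classify or pair up models. The reduction runs
in linear time or in logarithmic space. The monotone, cubic, and bipartite
versions need no further cancellation argument, and treewidth is preserved by
ordering the factors suitably.
\end{abstract}

\noindent\textbf{Keywords:} counting complexity, \#2SAT, \#2DNF, GapP,
subtraction, treewidth

\section{Introduction}

Given a formula $\varphi$ in conjunctive normal form (CNF), the problem
\cnt{sat} is to compute its number of models $\#(\varphi)$. For counting
problems $\mathrm A$ and $\mathrm B$, let $[\mathrm A]^{\log}$ consist of the
functions $w\mapsto\mathrm A(g(w))$, and let $[\mathrm A-\mathrm B]^{\log}$
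consist of the functions $w\mapsto\mathrm A(g_1(w))-\mathrm B(g_2(w))$, where
$g,g_1,g_2$ are logspace computable. We recall the solution-preserving
Cook-Levin theorem~\cite{Val79a} and a standard description of
$\GapP$~\cite{FFK94}.

\begin{observation}\label{obs:basic}
$\sharpP=[\cnt{sat}]^{\log}$ and $\GapP=\sharpP-\sharpP$.
\end{observation}

No efficient reduction to \cnt{2sat} preserves the count unless
$\mathrm P=\mathrm{NP}$, because satisfiability of 2-CNFs is easy to decide.
Valiant's hardness proof~\cite{Val79b} uses polynomially many oracle calls.
Bannach, Demaine, Gomez, and Hecher~\cite{BDGH25} showed that two calls and one
subtraction suffice.

\smallskip
\noindent\textbf{The search for a short proof.}
The proof in~\cite{BDGH25} turns inclusion-exclusion into a signed count and
tracks the sign with a parity counter. Binary clauses do not force this counter
to work correctly, so both formulas acquire unintended \emph{rogue} models.
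These are matched by an explicit bijection, which is checked case by case and
then adapted to each fragment. The simplest proof we know of is a later one by
the same authors~\cite{BDGH26}. It passes to weights $\pm1$, encodes parity
exactly with the help of some clauses of size four, and argues by symmetry that
these clauses can be dropped. The proof below needs none of these three stages.

\subsection{Contribution I: A Short Reduction from \#SAT to Two Calls}

We reprove the main theorem of~\cite{BDGH25}.

\begin{theorem}[{\cite[Theorem 3]{BDGH25}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item $\cnt{sat}\in[\cnt{2sat}-\cnt{2sat}]^{\log}$.
\item $[\cnt{2sat}-\cnt{2sat}]^{\log}=[\cnt{2dnf}-\cnt{2dnf}]^{\log}$.
\end{enumerate}
\end{theorem}

Both parts come from one lemma. A \emph{term} is a conjunction of literals,
read as a $0/1$-valued product, and $\sum_X$ sums over all $0/1$-assignments to
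the variables in $X$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $A_1,B_1,\dots,A_m,B_m$ be terms, $m\ge1$, and let $X$ be the set of their
variables. In linear time, or in logarithmic space, one can compute 2-CNFs
$\psi_1,\psi_2$ with
\[
\sum_X\,\prod_{i=1}^m(A_i-B_i)=\#(\psi_1)-\#(\psi_2).
\]
The two formulas are bipartite, have the same variables, and differ in one
variable occurrence.
\end{lemma}

The proofs of the lemma and of the theorem are given in full in
Sections~\ref{sec:construction} and~\ref{sec:twocalls}. Their only outside
ingredient is Observation~\ref{obs:basic}, which is used for part~(2). The rest
of the paper derives refinements.

\subsection{Contribution II: GapP and Restricted Fragments}

The same construction gives the full characterization
in~\cite[Theorem 7]{BDGH25}, without the switch gadgets used there.

\begin{theorem}[Characterization of GapP]\label{thm:gapp}
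Let $\mathrm A$ be any of \cnt{2sat}, \cnt{impl2sat}, \cnt{mon2sat},
\cnt{2dnf}, \cnt{0,1-2dnf}, \cnt{mon2dnf}, and \cnt{dnf}. Then
\[
\GapP=[\mathrm A-\mathrm A]^{\log}=\spanL-\spanL .
\]
The two queries can be chosen bipartite, on the same variables, and different
in only one variable occurrence. For \cnt{impl2sat} and \cnt{0,1-2dnf} they can
also be chosen cubic.
\end{theorem}

It also lowers the postprocessing needed after a single monotone call from
$\mathrm{TC}^0$~\cite[Theorem 12]{BDGH25} to $\mathrm{AC}^0$.

\begin{corollary}\label{cor:single}
Every $\GapP$ function can be computed by one logspace-constructible call to
\cnt{mon2sat} on a bipartite formula, followed by an $\mathrm{AC}^0$ circuit.
\end{corollary}

\subsection{Contribution III: Structural Guarantees}

We further recover the treewidth bounds of~\cite[Lemma 4]{BDGH25}, with $7$ in
place of $14$ in case~(A).

\begin{theorem}\label{thm:width}
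Given a CNF $\varphi$ and a tree decomposition of width $k\ge1$ of its primal
or incidence graph, one can compute in linear time, or in logarithmic space,
bipartite 2-CNFs with $\#(\varphi)=\#(\psi_1)-\#(\psi_2)$ in either of two
forms:
\begin{enumerate}[label=(\Alph*),nosep]
\item the $\psi_j$ are monotone and $\tw(\psi_j),\itw(\psi_j)\le k+7$;
\item the $\psi_j$ are cubic implication formulas and
$\tw(\psi_j),\itw(\psi_j)\le 3k+14$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:bw} gives an additive bound for bandwidth. The cited
lemma states such a bound for the bandwidth of the incidence graph as well. We
do not reprove that bound; Theorems~\ref{thm:main} and~\ref{thm:gapp} do not
depend on it.

\subsection{Structure of the Paper}

Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:main} contains Contribution~I and the restricted
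forms of the reduction, from which Section~\ref{sec:gapp} derives
Contribution~II. Sections~\ref{sec:related} and~\ref{sec:discussion} cover
earlier work and open questions. Contribution~III is proved in the appendix.

\section{Overview of the Technique}\label{sec:overview}

\noindent\textbf{Plus signs are free.}
A clause has truth value $1-F$, where $F$ is the term saying that all its
literals are false. Binary clauses easily produce the factor $1+F$ instead: a
fresh variable that implies every literal of $F$ has two admissible values if
$F$ holds, and one otherwise. The difficulty is thus that a CNF has one minus
sign per clause, while two oracle calls pay for only one.

\smallskip
\noindent\textbf{Two minus signs merge into one.}
The expansion $(a-b)(A-B)=(aA+bB)-(aB+bA)$ has a single minus sign, but its two
sums are not of the free kind. We replace them by the products $(1+aA)(1+bB)$
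and $(1+aB)(1+bA)$. This adds $1+abAB$ to each, so the difference is unchanged.
Two fresh variables $e,o$ switch the products on and off, and the minus sign
ends up in a factor $e-o$. That factor is again a difference of two terms,
ready to be merged with the next clause.

\section{Preliminaries}\label{sec:prelim}

Models of a formula $\varphi$ are counted over the set $\vars(\varphi)$ of
variables occurring in it. We write $\bar x=1-x$ for the negation of $x$. The
empty term is $1$, and $F_c=\prod_{\ell\in c}\bar\ell$ for a clause $c$. We
assume that a CNF has at least one clause; a unit clause on a fresh variable
can be added without changing the count. Linear time refers to the word RAM.

In \cnt{mon2sat} all clauses have the form $x\vee y$ (\emph{monotone}), and in
\cnt{impl2sat} they have the form $x\to y$. In \cnt{mon2dnf} and \cnt{0,1-2dnf}
all terms have the form $x\wedge y$ and $x\wedge\bar y$, respectively.

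The \emph{primal graph} joins variables that share a clause (for a DNF, a
term). The \emph{incidence graph} joins each clause to its variables. Their
treewidths are $\tw$ and $\itw$. As in~\cite{BDGH25}, a formula is
\emph{bipartite} if its primal graph is, and \emph{cubic} if no variable occurs
more than three times.

\section{Ingredients of the Main Lemma}\label{sec:main}

\subsection{The Construction}\label{sec:construction}

\begin{observation}\label{obs:plus}
Let $T$ be a term and $y$ a fresh variable. Under any assignment to the
variables of $T$, exactly $1+T$ values of $y$ satisfy all clauses $y\to\ell$
with $\ell\in T$.
\end{observation}

Indeed, $y=0$ always does, and $y=1$ does if and only if $T=1$.

\begin{lemma}[Merging]\label{lem:merge}
For all integers $a,b,A,B$,
\[
(a-b)(A-B)=\sum_{e,o\in\{0,1\}}(e-o)\,(1+eaA)(1+ebB)(1+oaB)(1+obA).
\]
\end{lemma}

\begin{proof}
The summands with $e=o$ vanish. The other two add up to
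\[
(1+aA)(1+bB)-(1+aB)(1+bA)=aA+bB-aB-bA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Set $e_0=1$ and $o_0=0$. For $1\le i\le m$ take fresh variables $e_i,o_i$ and
let
\[
W_i=(1+e_ie_{i-1}A_i)\,(1+e_io_{i-1}B_i)\,(1+o_ie_{i-1}B_i)\,(1+o_io_{i-1}A_i),
\]
omitting from $W_1$ the two factors that contain $o_0$ and hence equal $1$. For
each factor $1+T$ of $W_1\cdots W_m$ take a fresh variable $y$ and the clauses
$y\to\ell$ for $\ell\in T$. Call the resulting 2-CNF $\psi$. With one more
fresh variable $y^*$, put
\[
\psi_1=\psi\wedge(y^*\to e_m),\qquad \psi_2=\psi\wedge(y^*\to o_m).
\]

Fix an assignment to $X$. For $0\le i\le m$ we have
\begin{equation}\label{eq:invariant}
\prod_{j=1}^{i}(A_j-B_j)=\sum_{e_1,o_1,\dots,e_i,o_i}(e_i-o_i)\,W_1\cdots W_i .
\end{equation}
For $i=0$ both sides are $1$. To pass from $i$ to $i+1$, multiply by
$A_{i+1}-B_{i+1}$ and apply Lemma~\ref{lem:merge} with $a=e_i$ and $b=o_i$.

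By Observation~\ref{obs:plus}, the fixed assignment extends to
\[
\sum(1+e_m)\,W_1\cdots W_m\qquad\text{and}\qquad\sum(1+o_m)\,W_1\cdots W_m
\]
models of $\psi_1$ and $\psi_2$, respectively, where both sums range over
$e_1,o_1,\dots,e_m,o_m$. The difference is the right side
of~\eqref{eq:invariant} for $i=m$. Summing over $X$ gives the claimed equation.

Both formulas contain all of $X$ and all fresh variables, and they differ only
in the last occurrence. Every clause contains exactly one $y$-variable
(counting $y^*$), so they are bipartite. The algorithm copies each input term
at most twice and adds $O(1)$ clauses per index $i$, which takes linear time or
a constant number of counters.
\end{proof}

\subsection{From the Main Lemma to the Main Theorem}\label{sec:twocalls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), apply Lemma~\ref{lem:main} to
\begin{equation}\label{eq:sat}
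\#(\varphi)=\sum_{\vars(\varphi)}\ \prod_{c\in\varphi}(1-F_c).
\end{equation}

For (2), we show that both classes equal $\GapP$. Both are contained in
$\sharpP-\sharpP=\GapP$. Conversely, let $f\in\GapP$. By
Observation~\ref{obs:basic}, from an input $w$ we can compute in logarithmic
space CNFs with $f(w)=\#(\varphi_0)-\#(\varphi_1)$. If a variable occurs in only
one of them, add it to the other as a unit clause. This preserves the counts
and gives both formulas the same variable set $X$. With a fresh variable $z$,
\begin{equation}\label{eq:gap}
f(w)=\sum_{X\cup\{z\}}(\bar z-z)\prod_{c\in\varphi_0}(1-\bar zF_c)
\prod_{c\in\varphi_1}(1-zF_c),
\end{equation}
since $z=0$ contributes $\#(\varphi_0)$ and $z=1$ contributes
$-\#(\varphi_1)$. Lemma~\ref{lem:main} turns this sum into two 2-CNFs on the
same $n$ variables. Their negations are 2-DNFs with
$\#(\neg\psi_j)=2^n-\#(\psi_j)$, so
\begin{equation}\label{eq:dual}
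f(w)=\#(\psi_1)-\#(\psi_2)=\#(\neg\psi_2)-\#(\neg\psi_1).
\end{equation}
Hence $f$ lies in both classes.
\end{proof}

\begin{example}
The running example of~\cite{BDGH25} is
$\varphi=(\bar a\vee b\vee c)\wedge(a\vee\bar b\vee c)\wedge(\bar c)$. For its
second clause we have $A_2=1$ and $B_2=\bar ab\bar c$, so $W_2$ contributes
\[
y_1\to e_2e_1,\qquad y_2\to e_2o_1\bar ab\bar c,\qquad
y_3\to o_2e_1\bar ab\bar c,\qquad y_4\to o_2o_1,
\]
where each arrow stands for one binary clause per literal on its right. Each of
the two models of $\varphi$ extends to $442$ models of $\psi_1$ and $441$
models of $\psi_2$. The assignment $(a,b,c)=(1,0,0)$ has $714$ extensions in
both formulas, and each of the other five has $996$ in both. In total,
$\#(\psi_1)-\#(\psi_2)=6578-6576=2$.
\end{example}

\subsection{Monotone and Cubic Formulas}

\begin{lemma}\label{lem:fragments}
In Lemma~\ref{lem:main} one may also require that $\psi_1,\psi_2$ are
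\textup{(A)} monotone, or \textup{(B)} cubic implication formulas.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}$ and any function $g$,
\begin{equation}\label{eq:neg}
g(\bar x)=\sum_{v\in\{0,1\}}(x-v)(x-v)\,g(v).
\end{equation}
So we may replace each occurrence of a negative literal $\bar x$ in the input
terms by a fresh variable $v$, if we add two factors $x-v$. The size grows by a
constant factor, and the construction now produces only implications $y\to x$
between variables.

(A) The $y$-variables occur only negatively and all others only positively.
Flipping the $y$-variables turns each $y\to x$ into $y\vee x$ and preserves the
counts.

(B) Replace each variable $v$ that has $d>3$ occurrences by a cycle of
implications
\[
v_1\to v_1'\to v_2\to v_2'\to\dots\to v_d\to v_d'\to v_1,
\]
and let the $j$th occurrence use $v_j$. The cycle forces all copies to agree,
so the counts are preserved, and each copy occurs at most three times. Putting
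the $v_j$ on the side of $v$ and the $v_j'$ on the other side keeps the formula
bipartite. The variables $e_m,o_m,y^*$ occur at most three times and are not
replaced, so the two formulas still differ in only one occurrence.

All these steps take linear time or logarithmic space.
\end{proof}

\section{Characterization of GapP}\label{sec:gapp}

\begin{proof}[Proof of Theorem~\ref{thm:gapp}]
Each listed problem is in $\sharpP$, so
$[\mathrm A-\mathrm A]^{\log}\subseteq\GapP$. For the converse, apply
Lemma~\ref{lem:fragments} to~\eqref{eq:gap}. This settles the CNF fragments,
and~\eqref{eq:dual} settles the DNF fragments: negating $y\to x$ gives
$y\wedge\bar x$, and negating $y\vee x$ gives a term that is monotone once all
variables are flipped.

The class $\spanL$ counts the distinct outputs of nondeterministic logspace
transducers, and $\spanL\subseteq\sharpP$~\cite{AJ93}. It contains
$[\cnt{dnf}]^{\log}$, since a transducer can guess a term of the query and
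print any assignment satisfying that term. Hence
$\GapP=[\cnt{dnf}-\cnt{dnf}]^{\log}\subseteq\spanL-\spanL\subseteq\GapP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Let $\psi$ be the common part of the two monotone formulas for~\eqref{eq:gap},
and let $N=N(|w|)$ be a polynomial bound on its number of variables. Let
$Z_{ab}<2^N$ be the number of its models with $e_m=a$ and $o_m=b$, so that
$f(w)=Z_{10}-Z_{01}$. Add the clause $y\vee e_m$ for $N$ fresh variables $y$,
and the clause $y\vee o_m$ for $2N$ further ones. The new formula is monotone
and bipartite, and it has
\[
Z_{00}+2^{N}Z_{10}+2^{2N}Z_{01}+2^{3N}Z_{11}
\]
models. Thus $f(w)$ is the difference of two fixed blocks of bits of the count,
and subtraction is in $\mathrm{AC}^0$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest works are~\cite{BDGH25} and~\cite{BDGH26}; our account of the
latter is based on its abstract. From~\cite{BDGH25} we keep the chain of pairs
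$e_i,o_i$, the two queries that differ in one final implication, the
duality~\eqref{eq:dual}, and the idea of following a tree decomposition. What
changes is the link of the chain. There, $e_i$ and $o_i$ are meant to record a
parity, and the models in which they fail to do so must be identified and
matched. Here they have no intended meaning, and all cancellation takes place
in the one-line proof of Lemma~\ref{lem:merge}.

Trading signs for a difference of two unweighted counts goes back to
Curticapean's parity separation for perfect matchings~\cite{Cur16}. Laakkonen,
Meichanetzidis, and van de Wetering reduce \cnt{sat} to a signed version of
\cnt{2sat}~\cite{LMW22}, and to \cnt{2sat} with modular
postprocessing~\cite{LMW23}. We use their signed clause variable only in the
appendix. Chen, Jiang, and Zhu~\cite[Section 4]{CJZ26} and Wu and
Wang~\cite{WW26} also remove long clauses by a chain of auxiliary variables and
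two queries, but their queries are 3-CNFs.

The expansion $(aA+bB)-(aB+bA)$ is the usual reason why $\GapP$ is closed under
products~\cite{FFK94}. Observation~\ref{obs:plus} is the folklore way to count
independent sets of a bipartite graph by summing out one side. The flip in
Lemma~\ref{lem:fragments}(A) is the familiar passage between downsets and
bipartite independent sets, see~\cite{DGGJ04}. The cycles in part~(B) are
Tovey's~\cite{Tov84}, and the layouts in the appendix are essentially branch
decompositions~\cite{RS91}.

\section{Discussion and Outlook}\label{sec:discussion}

The proof uses one property of 2-CNFs: they can multiply a count by $1+T$ for
any term $T$. Lemma~\ref{lem:merge} then reduces any number of minus signs to
one. It would be interesting to find other counting problems with easy decision
versions to which this applies directly. We also leave open whether the method
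gives an additive bound on incidence bandwidth in linear time. The copying
argument of Proposition~\ref{prop:bw} does not, because each copied variable
adds two clause vertices to the incidence graph.

\begin{thebibliography}{99}\small

\bibitem{AJ93}
C.~\`Alvarez and B.~Jenner.
A very hard log-space counting class.
\emph{Theoret. Comput. Sci.} 107:3--30, 1993.

\bibitem{BDGH25}
M.~Bannach, E.~D. Demaine, T.~Gomez, and M.~Hecher.
\#P is sandwiched by one and two \#2DNF calls: Is subtraction stronger than we
thought?
In \emph{LICS 2025}, pp.~31--43. arXiv:2506.06716.

\bibitem{BDGH26}
M.~Bannach, E.~D. Demaine, T.~Gomez, and M.~Hecher.
A novel reduction from \#SAT to \#2SAT based on symmetry: Simply drop the large
clauses.
In \emph{SOSA 2026}, pp.~254--265.

\bibitem{CJZ26}
S.~Chen, T.~Jiang, and Y.~Zhu.
Subexponential-time exact-one hitting set.
arXiv:2611.00994, 2026.

\bibitem{Cur16}
R.~Curticapean.
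Parity separation: A scientifically proven method for permanent weight loss.
In \emph{ICALP 2016}. arXiv:1511.07480.

\bibitem{DGGJ04}
M.~Dyer, L.~A. Goldberg, C.~Greenhill, and M.~Jerrum.
The relative complexity of approximate counting problems.
\emph{Algorithmica} 38:471--500, 2004.

\bibitem{FFK94}
S.~Fenner, L.~Fortnow, and S.~Kurtz.
Gap-definable counting classes.
\emph{J. Comput. System Sci.} 48:116--148, 1994.

\bibitem{LMW22}
T.~Laakkonen, K.~Meichanetzidis, and J.~van de Wetering.
A graphical \#SAT algorithm for formulae with small clause density.
\emph{EPTCS} 406:137--161, 2024. arXiv:2212.08048.

\bibitem{LMW23}
T.~Laakkonen, K.~Meichanetzidis, and J.~van de Wetering.
Picturing counting reductions with the ZH-calculus.
arXiv:2304.02524, 2023.

\bibitem{RS91}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B} 52:153--190, 1991.

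\bibitem{Tov84}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.} 8:85--89, 1984.

\bibitem{Val79a}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoret. Comput. Sci.} 8:189--201, 1979.

\bibitem{Val79b}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.} 8:410--421, 1979.

\bibitem{WW26}
M.~Wu and M.~Wang.
Circuit lower bounds for extended gate bases from subexponential counting.
arXiv:2611.02560, 2026.

\end{thebibliography}

\appendix
\section{Preserving Structural Parameters}

\subsection{Treewidth}

The Main Lemma is correct for every order of the factors. We use the tree
decomposition only to choose this order.

A \emph{layout} of a sequence of factors or clauses is a rooted tree with at
most two children per node whose leaves, from left to right, are the members of
the sequence. A variable \emph{crosses} an edge if it occurs on both sides of
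the edge. It \emph{passes} an inner node if it crosses an edge at that node. In
a \emph{comb}, the left child of the root is the first member, and the right
child is a comb of the remaining members.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
\emph{Step 1: small factors.}
For each clause $c$ take fresh variables $s_c,u_c$. Since
$\sum_{u}(u-s)=(-1)^s$ for $s\in\{0,1\}$,
\[
1-F_c=\sum_{s_c,u_c}(u_c-s_c)\prod_{\ell\in c}(1-s_c\ell).
\]
Substitute this into~\eqref{eq:sat} and remove negations by~\eqref{eq:neg}.
Every factor now has at most two variables. We sort the factors into
\emph{groups}. The group of a clause $c$ is the factor $u_c-s_c$. The group of
an incidence edge $\{c,x\}$ consists of $1-s_cx$ if $x\in c$, followed by
$1-s_cv$, $x-v$, $x-v$ if $\bar x\in c$. A group shares at most $s_c$ and $x$
with other groups.

\smallskip
\emph{Step 2: ordering the factors.}
We build a layout of the factors in which at most $k+1$ variables cross each
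edge and at most $k+2$ pass each inner node. Lay out each group as a comb, in
the order above. Within a group these numbers are at most $2$ and $3$.

If the decomposition is of the incidence graph, identify $s_c$ with $c$ and
hang each group below a node whose bag contains its clause or edge.

If it is of the primal graph, combine the groups belonging to each clause $c$
into a comb, with $u_c-s_c$ last, and hang this comb below a node whose bag
contains $\vars(c)$. Only variables of $c$ cross the edge above the comb. A
lower edge on its spine is crossed at most by $s_c$ and the variables of $c$
not yet split off, of which there are at most $k$. Only $s_c$ and variables of
$c$ pass a node of the spine.

Finally, delete subtrees without factors, and split nodes with more than two
children into several nodes with the same bag. By the connectivity condition of
tree decompositions, a variable that passes a node of the decomposition lies in
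its bag. This gives the claimed bounds.

The algorithm needs only the leaf order. If new subtrees are hung to the left
of the existing children, this order is obtained by sorting them by the
preorder number of their attachment nodes. To find a bag containing a given
clique, take the topmost node of each of its vertices and choose the last of
these in preorder. All this takes linear time or logarithmic space.

\smallskip
\emph{Step 3: case \textup{(A)}.}
Apply the Main Lemma with this order. Replace the $i$th leaf by a comb of the
clauses generated by $W_i$, keeping clauses with the same $y$-variable
consecutive. Append the clause of $y^*$ to the last comb. This is a layout of
the clauses of $\psi_j$.

The pair $e_i,o_i$ occurs only in combs $i$ and $i+1$. The old leaves below an
old edge form an interval, so at most two pairs cross that edge. An old inner
node has at most three edges, and a pair that passes it uses two, so at most
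three pairs pass it. Hence at most $k+5$ variables cross an old edge, and at
most $k+8$ pass an old inner node.

A new comb contains at most two variables of its factor, at most two pairs, and
its $y$-variables. Each of its edges is crossed, and each of its inner nodes is
passed, by at most one $y$-variable, hence by at most $7$ variables in total.

Let the bag of a leaf consist of the variables of its clause, and the bag of an
inner node of the variables passing it. Each variable then occupies the
smallest subtree connecting its occurrences. So this is a tree decomposition of
the primal graph, of width at most $k+7$. The flip in
Lemma~\ref{lem:fragments}(A) does not change this graph.

\smallskip
\emph{Step 4: case \textup{(B)}.}
Use the same layout, and number the occurrences of each variable from left to
right before applying Lemma~\ref{lem:fragments}(B). For a replaced variable
$v$, put $v_j$ into the bag of the leaf of its $j$th occurrence. Put $v_j'$
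into all bags on the path from that leaf to the leaf of the next occurrence,
cyclically. Other variables keep their bags. This is a tree decomposition of
the cubic formula, and its leaf bags have size at most $6$.

The paths for $v$ use each edge crossed by $v$ exactly twice and use no other
edge. A path through an inner node uses two edges there. So the number of
copies of $v$ at an inner node equals the number of edges at that node that $v$
crosses. A variable that is not replaced contributes no more than this. An old
inner node therefore has a bag of size at most $3(k+5)$. An inner node of a new
comb has a leaf as a child, so its bag has size at most $7+7+2\le3(k+5)$. The
width is at most $3k+14$.

\smallskip
In both cases, attaching a bag $\{c\}\cup\vars(c)$ for each binary clause $c$
shows that $\itw(\psi_j)\le\max\{\tw(\psi_j),2\}$.
\end{proof}

\subsection{Bandwidth}

An ordering of $\vars(\varphi)$ has \emph{dilation} at most $k$ if any two
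variables that share a clause are at most $k$ positions apart. The
\emph{bandwidth} of $\varphi$ is the least dilation of an ordering.

\begin{proposition}\label{prop:bw}
Given a CNF $\varphi$ with $m$ clauses and an ordering of dilation $k\ge1$, one
can compute 2-CNFs of bandwidth at most $k+6$ with
$\#(\varphi)=\#(\psi_1)-\#(\psi_2)$. This takes logarithmic space, or time
$O(km)$, which is linear in the size of a path decomposition with one bag of
size $k+1$ per clause.
\end{proposition}

\begin{proof}
Sort the clauses by their first variable and apply the Main Lemma
to~\eqref{eq:sat}. For each $y$-variable of $W_i$ form a bag consisting of $y$,
the pairs with indices $i-1$ and $i$, and the window of at most $k+1$ variables
that starts at the first variable of clause $i$. Treat $y^*$ as belonging to
$W_m$. These bags form a path decomposition of $\psi_j$ and have size at most
$k+6$. Between any two consecutive bags insert their intersection.

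Give each variable one copy for every bag containing it, and tie consecutive
copies together by two implications. State each clause on the copies in the bag
of its $y$-variable. The counts do not change. List the copies bag by bag,
sorting every bag by one fixed order of the variables. Copies in the same bag
are less than $k+6$ apart. Copies of one variable in consecutive bags $S,S'$
are at most $|S\cup S'|\le k+6$ apart, since one of $S,S'$ contains the other.
\end{proof}

\end{document}
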